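\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sharp inequalities and peaks of $f^*$-vectors]{Sharp Inequalities and the Number of Peaks for $f^*$-vectors of Lattice Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $f^*$-vector of a $d$-dimensional lattice polytope lists the coefficients of its Ehrhart polynomial in the basis $\binom{t-1}{0},\dots,\binom{t-1}{d}$. Beck, Deligeorgaki, Hlavacek and Valencia-Porras showed that it rises on its first half and falls on its last quarter, and asked how close it is to being unimodal. We find the optimal bounds for every ratio $f^*_k/f^*_l$, and we prove that the largest possible number of peaks is asymptotic to $\frac{3-2\sqrt2}{8}\,d$. On an explicit window of $\big(\frac{3-2\sqrt2}{4}-o(1)\big)d$ indices, the entries can be put in any order. The same constants govern $f$-vectors of simplicial polytopes. We also show that nonunimodal $f^*$-vectors first occur in dimension $14$, and in dimension $17$ if the $h^*$-vector is required to be unimodal.
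\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^d$ be a $d$-dimensional \emph{lattice polytope}. By Ehrhart's theorem \cite{ehrhart}, the count $\ehr_P(t):=|tP\cap\Z^d|$ is a polynomial in the positive integer $t$. The expansions
\[
\ehr_P(t)\ =\ \sum_{j=0}^d h^*_j\binom{t+d-j}{d}\ =\ \sum_{k=0}^d f^*_k\binom{t-1}{k}
\]
define the \emph{$h^*$-vector} and Breuer's \emph{$f^*$-vector} \cite{breuer} of $P$. They are related by
\begin{equation}\label{eq:fh}
f^*_k\ =\ \sum_{j=0}^{d}\binom{d+1-j}{d-k}\,h^*_j\,.
\end{equation}
We have $h_0^*=1$, and $h^*_j\ge0$ by Stanley's theorem \cite{stanley}. We write $h^*(z):=\sum_jh_j^*z^j$. When $P$ has a unimodular triangulation, $f_k^*$ is the number of its $k$-dimensional faces.

\begin{example}\label{ex:simplex}
Put $n:=d+1$. Let $L\supseteq\Z^n$ be a lattice in $\R^n$ on which the coordinate sum $|x|$ is integral. The convex hull of the unit vectors is a lattice $d$-simplex with respect to $L$, and its $h^*$-polynomial is $\sum_{x\in L\cap[0,1)^n}z^{|x|}$ (see \cite{batyrevhofscheier} and \cite[Corollary 3.11]{beckrobins}). Let $\Delta_{d,N}$ be the simplex obtained by adjoining to $\Z^n$ the vector
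\[
\tfrac1{2N+1}(1,-1,\dots,1,-1)\quad(n\text{ even}),\qquad \tfrac1{2N+1}(1,1,-2,1,-1,\dots,1,-1)\quad(n\text{ odd}).
\]
Its $h^*$-polynomial is $1+N(z^{\lfloor n/2\rfloor}+z^{\lceil n/2\rceil})$, so
\[
f^*_{d-m}\ =\ \binom nm+NB_m\,,\qquad\text{where}\quad B_m:=\binom{\lfloor n/2\rfloor}{m}+\binom{\lceil n/2\rceil}{m}.
\]
For instance, $\Delta_{14,50}$ has the nonunimodal $f^*$-vector
\[
(15,105,455,1365,3003,5005,6485,\mathbf{6885},\mathbf{6755},\mathbf{6853},6615,5005,2555,765,101).
\]
\end{example}

The main theorem of Beck, Deligeorgaki, Hlavacek and Valencia-Porras \cite{bdhv} states that, for $d\ge2$,
\begin{equation}\label{eq:old}
f_0^*<\dots<f^*_{\lfloor d/2\rfloor-1}\le f^*_{\lfloor d/2\rfloor},\qquad f^*_{\lfloor 3d/4\rfloor}>\dots>f_d^*,\qquad f_k^*\le f^*_{d-1-k}\ \ (k\le\tfrac{d-3}2).
\end{equation}
Their guiding question was how close $f^*$-vectors are to being unimodal. We begin with the optimal form of \eqref{eq:old}, and then answer this question asymptotically.

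\begin{theorem}\label{thm:ratio}
Let $P$ be a $d$-dimensional lattice polytope and $0\le k<l\le d$. Then
\[
\frac{B_{d-k}}{B_{d-l}}\ <\ \frac{f_k^*}{f_l^*}\ \le\ \binom{d+1}{k+1}\Big/\binom{d+1}{l+1},
\]
where the left side is read as $0$ if $B_{d-k}=0$. Both bounds are optimal for all $d,k,l$.
\end{theorem}

This contains \eqref{eq:old} and decides every comparison between two entries.

\begin{corollary}\label{cor:pairs}
Let $0\le k<l\le d$.
\begin{enumerate}[{\rm (a)}]
\item $f_k^*\le f_l^*$ holds for all lattice $d$-polytopes if and only if $k+l\le d-1$.
\item $f_k^*>f_l^*$ holds for all lattice $d$-polytopes if and only if $k+l\ge\lfloor 3d/2\rfloor$.
\end{enumerate}
\end{corollary}

A \emph{peak} of a sequence is a maximal run of equal consecutive entries that is larger than the entries next to it. Thus a sequence is unimodal when it has just one peak. The inequalities \eqref{eq:old} leave room for about $d/8$ peaks, while the example in \cite{bdhv} has two. Our main result gives the true maximum.

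\begin{theorem}\label{thm:peaks}
The largest number of peaks of the $f^*$-vector of a $d$-dimensional lattice polytope is
\[
\Big(\frac{3-2\sqrt2}{8}+o(1)\Big)\,d\qquad\text{as }d\to\infty.
\]
\end{theorem}

The lower bound comes from a window on which the entries obey no order relation at all. Its length is $\big(\frac{3-2\sqrt2}4-2\eps\big)d$, so by Theorem~\ref{thm:peaks} no such window is asymptotically longer.

\begin{theorem}\label{thm:window}
Let $\eps>0$, and let $d$ be sufficiently large. For every linear ordering $\prec$ of the integers $k$ with
\[
\frac{7+2\sqrt2}{16}+\eps\ \le\ \frac kd\ \le\ \frac{19-6\sqrt2}{16}-\eps
\]
there is a $d$-dimensional lattice polytope with $f_k^*<f_l^*$ whenever $k\prec l$.
\end{theorem}

In small dimensions, it was shown in \cite{bdhv} that $f^*$-vectors are unimodal for $d\le13$, and that a simplex of Higashitani \cite{higashitani} violates unimodality for $d=15$. Two questions were left open there: what happens for $d=14$, and whether a unimodal $h^*$-vector forces a unimodal $f^*$-vector. We answer both.

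\begin{theorem}\label{thm:small}
\begin{enumerate}[{\rm (a)}]
\item There is a $d$-dimensional lattice polytope with nonunimodal $f^*$-vector if and only if $d\ge14$.
\item The smallest dimension of a lattice polytope with unimodal $h^*$-vector and nonunimodal $f^*$-vector is $17$.
\end{enumerate}
\end{theorem}

These results have relatives in the theory of face numbers. The numbers $B_m$ come from Hinman's bounds \cite{hinman} on $f_k/f_0$ and $f_k/f_{d-1}$ for convex polytopes. For $l=d$, the upper bound in Theorem~\ref{thm:ratio} also follows from a finer estimate of Caicedo, Castillo, Juhnke and Poullot \cite{sylvester}. Pastine and Zanello \cite{pastinezanello} constructed Cohen--Macaulay complexes whose $f$-vectors have arbitrarily many peaks, and statements in the style of Theorem~\ref{thm:window} go back to Alavi, Malde, Schwenk and Erd\H{o}s \cite{amse}.

The model for \eqref{eq:old} is Bj\"orner's theorem \cite{bjorner81,bjorner94} that the $f$-vector of a simplicial $d$-polytope increases up to $f_{\lfloor d/2\rfloor}$ and decreases from $f_{\lfloor3(d-1)/4\rfloor}$ on. Nonunimodal examples are classical \cite{billeralee,bjorner81,eckhoff}. Our method gives the sharp growth rate of the number of peaks in this setting as well.

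\begin{theorem}\label{thm:simplicial}
Theorems~\ref{thm:peaks} and~\ref{thm:window} also hold, with the same constants, for the $f$-vectors of simplicial $d$-polytopes.
\end{theorem}

By \eqref{eq:fh}, an $f^*$-vector is a mixture of rows of Pascal's triangle, and the closest precedent for our proofs concerns Gaussian mixtures with means in $[-A,A]$. Dytso, Yagli, Poor and Shamai \cite{dyps} and Polyanskiy and Wu \cite{polyanskiywu} used Jensen's formula to show that these have $O(A^2)$ modes. Kashyap and Krishnapur \cite{kashyapkrishnapur}, and also \cite{polyanskiywu}, attained this order by truncating periodic mixtures. We borrow both ideas. To make the constants match, we apply the Poisson--Jensen formula on an extremal domain, and we cancel the truncation error exactly. We must also realize the resulting weights by lattice polytopes.

\section{Proofs}

It is convenient to read both vectors backwards. Put $n:=d+1$, $w_a:=h^*_{n-a}$ (so $w_0=0$ and $w_n=1$) and $F_m:=f^*_{d-m}$. Then
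\begin{equation}\label{eq:F}
F_m=\sum_{a=0}^nw_a\binom am,\qquad D_m:=F_m-F_{m-1}=\sum_{a=0}^nw_a\,\partial_m(a),
\end{equation}
where $\partial_m(a):=\binom am-\binom a{m-1}$. Note that $\partial_m(a)\le0$ for $a\le2m-1$ and $\partial_m(a)\ge0$ for $a\ge 2m-1$. In particular, $D_m\le0$ for $m>n/2$. Hibi's inequalities \cite{hibi} say that
\begin{equation}\label{eq:hibi}
\sum_{a\le i}w_a\ \le\sum_{a\ge n-i}w_a\qquad\text{for }0\le i<n/2 .
\end{equation}
We will also use that the join of $P$ and $Q$ has dimension $\dim P+\dim Q+1$ and $h^*$-polynomial $h^*_P(z)h^*_Q(z)$ \cite{henktagami}. In particular, taking a pyramid does not change $h^*(z)$.

The first three proofs are elementary.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
For $a\le n$ the ratio $\binom am/\binom nm$ is nonincreasing in $m$, and hence so is $F_m/\binom nm$. This is the upper bound, and $\Delta_{d,0}$ attains it.

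For the lower bound we show that $F_m/B_m>F_{m-1}/B_{m-1}$ for $1\le m\le\lceil n/2\rceil$. For a suitable number $a_0$,
\[
C(a)\ :=\ B_{m-1}\binom am-B_m\binom a{m-1}\ =\ \frac{B_{m-1}}m\binom a{m-1}(a-a_0).
\]
For $n/2\le a\le n$, let $\mu(a)$ be the mean of $a$ and $n-a$ with weights $\binom a{m-1}$ and $\binom{n-a}{m-1}$. It is nondecreasing in $a$, and $C(a)+C(n-a)$ has the sign of $\mu(a)-a_0$. Since $C(\lceil n/2\rceil)+C(\lfloor n/2\rfloor)=0$, we have $a_0=\mu(\lceil n/2\rceil)\le\lceil n/2\rceil$. So for $a\ge\lceil n/2\rceil$ the function $C$ is nonnegative and strictly increasing, and $C(n-a)\ge-C(a)$. Therefore
\[
B_{m-1}F_m-B_mF_{m-1}\ =\ \sum_aw_aC(a)\ \ge\sum_{a>n/2}(w_a-w_{n-a})\,C(a)\ >\ 0,
\]
by Abel summation, \eqref{eq:hibi} and $w_n-w_0=1$.

If $B_{d-k}>0$, the simplices $\Delta_{d,N}$ approach the lower bound as $N\to\infty$. Otherwise $2k+3\le d$. An iterated pyramid over $\Delta_{2k+3,N}$ has $h^*(z)=1+2Nz^{k+2}$, so $f^*_k$ stays fixed while $f_l^*\to\infty$.
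\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
The upper bound is at most $1$ exactly when $(k+1)+(l+1)\le d+1$. For (b), put $m=d-k>m'=d-l$, so that the condition reads $m+m'\le\lfloor n/2\rfloor$. If it holds, then $B_m\ge B_{m'}>0$ term by term. If it fails, then $m+m'\ge\lceil n/2\rceil$ and $m+m'>\lfloor n/2\rfloor$, so $B_m=0$ or $B_m<B_{m'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For $d\le13$, unimodality is proved in \cite{bdhv}.

(a) Let $d\ge14$ and $e:=\lfloor n/2\rfloor$. For $\Delta_{d,N}$ and $m\in\{e-1,e\}$, the difference $D_m$ has the sign of $R_m-N$, where $R_m:=\partial_m(n)/(B_{m-1}-B_m)$. Writing $C_e$ for the Catalan numbers, we find
\begin{align*}
R_e&=\frac{C_e}{2(e-1)},&\frac{R_{e-1}}{R_e}&=\frac{6(e-1)}{(e+2)(e-3)}&&(n=2e,\ e\ge8),\\
R_e&=\frac{2C_{e+1}}{e^2+e-4},&\frac{R_{e-1}}{R_e}&=\frac{6(e^2+e-4)}{(e+3)(e^2-13)}&&(n=2e+1,\ e\ge7).
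\end{align*}
In each line the first quantity increases with $e$ and the second decreases. Hence $R_e\ge55$ and $R_{e-1}/R_e\le\frac{13}{15}$. So there is an integer $N$ with $R_{e-1}<N<R_e$, and then $F_{e-2}>F_{e-1}<F_e$.

(b) Let $p\in\R^{18}$ have nine entries $\frac1{600}$ followed by nine entries $-\frac1{600}$. For $L=\Z^{18}+\Z p$, the simplex of Example~\ref{ex:simplex} has $h^*(z)=1+599z^9$. Let $P$ be the convex hull of this simplex and the point $p+(1,0,\dots,0)$. The new point lies beyond exactly nine facets, and the nine pyramids over them are unimodular simplices. Add them one at a time. The $i$th meets what is already there in $i$ of its facets, so it contributes $z^i$. Thus $P$ has dimension $17$ and $h^*(z)=1+z+\dots+z^8+600z^9$, while
\[
(f_9^*,f^*_{10},f^*_{11})=(97768,\ 97137,\ 100668).
\]

Now let $n\in\{15,16,17\}$ and let $w$ be unimodal. We have $D_m>0$ for $1\le m\le4$ by Corollary~\ref{cor:pairs}, and $D_m\le0$ for $m>n/2$. So it suffices to show that $D_{m+1}\ge0$ implies $D_m\ge0$ for $5\le m<\lfloor n/2\rfloor$. If $w_0\le\dots\le w_{2m}$, then $D_m\ge w_{2m}\sum_{a\le2m}\partial_m(a)=0$. Otherwise $w_{2m-1}\ge\dots\ge w_n$, and we use the function $c(a)$ and the constant $K$ from the following table.
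\begin{center}\scriptsize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{ccccl}
\toprule
$n$&$m$&$c$&$K$&$c(4),c(5),\dots,c(n)$\\
\midrule
$15$--$17$&$5$&$4\partial_5-3\partial_6$&$21$&$-4,-13,-21,-14,28,126,294,528,792,1001,1001,546,-728,-3332$\\
$15$&$6$&$13\partial_6-21\partial_7$&$56$&$0,-13,-44,-56,56,462,1344,2772,4488,5577,4004,-4004$\\
$16$&$6$&$5\partial_6-7\partial_7$&$28$&$0,-5,-18,-28,0,126,420,924,1584,2145,2002,0,-5824$\\
$17$&$6$&$10\partial_6-11\partial_7$&$74$&$0,-10,-39,-74,-60,108,570,1452,2772,4290,5291,4290,-1352,-15912$\\
$16$&$7$&$\partial_7-3\partial_8$&$3$&$0,0,-1,-3,1,33,135,363,759,1287,1716,1430,-858$\\
$17$&$7$&$\partial_7-2\partial_8$&$6$&$0,0,-1,-4,-6,6,60,198,462,858,1287,1430,572,-2652$\\
\bottomrule
\end{tabular}
\end{center}
In each row, $c(a)\ge K\sgn(2a-n)$ for $a<2m-1$, and $\sum_{a=2m-1}^t(c(a)-K)\ge0$ for $2m-1\le t\le n$. Abel summation and \eqref{eq:hibi} give $\sum_aw_ac(a)\ge K\sum_aw_a\sgn(2a-n)\ge0$. Hence $D_m$ is at least a positive multiple of $D_{m+1}$.
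\end{proof}

We turn to Theorem~\ref{thm:window}, which needs three lemmas. Put
\[
\alpha:=\frac{6\sqrt2-3}{16},\qquad\beta:=\frac{9-2\sqrt2}{16},\qquad\text{so that}\qquad\alpha+3\beta=\frac32,\qquad\beta^2-\alpha^2=\frac1{32}.
\]
The window in the theorem corresponds to $\alpha+\eps\le m/d\le\beta-\eps$. The weights $w_a=2^{-a}$, taken over all $a\ge0$, would give $F_m=2$ for every $m$. Our first lemma allows us to imitate them on the window by using only $n/2\le a\le n$. It is a restricted range inequality in the spirit of Mhaskar and Saff \cite{mhaskarsaff}.

\begin{lemma}\label{lem:range}
Fix $\beta'\in(\alpha,\beta)$, and let $V$ be the span of the polynomials $\binom am$ in $a$ with $\alpha n\le m\le\beta'n$. Let $\lambda=\lambda_n\le 2$ tend to $2$. Let $E$ be the set of nonnegative integers outside $[n/2,n-2]$, and let $I$ consist of all but $o(n/\log n)$ of the integers in this interval. There is $c>0$ such that, for large $n$,
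\[
\sum_{a\in E}\lambda^{-a}|p(a)|\ \le\ e^{-cn}\sum_{a\in I}\lambda^{-a}|p(a)|\qquad\text{for all }p\in V.
\]
\end{lemma}

\begin{proof}
Put $m_0:=\lceil\alpha n\rceil$, $M:=2m_0$, $\delta:=(\beta-\beta')/4$ and $K:=\lfloor(\beta-\alpha-\delta)n\rfloor$. We first consider any $p(a)=\binom a{m_0}q(a)$ with $\deg q\le K-\delta n$, which includes all $p\in V$. Define
\[
\omega(t):=\lambda^{-t}\binom tM,\qquad\|q\|^2:=\sum_{t\ge M}\omega(t)\,q(t/2)^2 .
\]
Vandermonde's identity and log-concavity give $\binom a{m_0}^2\le\binom{2a}M\le n\binom a{m_0}^2$. Hence
\begin{equation}\label{eq:square}
\big(\lambda^{-a}p(a)\big)^2\ \le\ \omega(2a)\,q(a)^2\ \le\ n\big(\lambda^{-a}p(a)\big)^2\qquad(a\ge m_0).
\end{equation}
The orthogonal polynomials for $\omega$ are the Meixner polynomials in $t-M$ with parameters $M+1$ and $1/\lambda$. We use two of their standard properties \cite[Section~9.10]{kls}.
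\begin{enumerate}[(i)]
\item In the orthonormal basis, multiplication by $t-M$ is symmetric and tridiagonal. Its entry at $(k,k)$ is $\frac{(\lambda+1)k+M+1}{\lambda-1}$, and its entry at $(k-1,k)$ has absolute value $\frac{\sqrt{\lambda k(k+M)}}{\lambda-1}$.
\item The polynomial of degree $k$ is an eigenfunction, with eigenvalue $(\lambda-1)k$, of the self-adjoint operator $y\mapsto(t+1)(y(t)-y(t+1))+\lambda(t-M)(y(t)-y(t-1))$.
\end{enumerate}

By (i), for $k=\kappa n\le K$ the $k$th row of the matrix of multiplication by $\frac t2-\frac{3n}4$ has absolute sum $(r(\kappa)+o(1))n$, where
\[
r(\kappa):=\tfrac32(\beta-\alpha-\kappa)+\sqrt{2\kappa(\kappa+2\alpha)}.
\]
This function is concave, with $r(\beta-\alpha)=\frac14$ and $r'(\beta-\alpha)=8\beta-\frac32>0$. So there is $r_0<\frac14$ such that this multiplication has norm at most $r_0n$ on polynomials of degree less than $K$. Apply it $k=\lfloor\delta n\rfloor$ times. Since $|a-\frac{3n}4|\ge\frac n4-1$ on $E$, the Cauchy--Schwarz inequality and \eqref{eq:square} give
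\begin{equation}\label{eq:tail}
\sum_{a\in E}\lambda^{-a}|p(a)|\ \le\ (r_0n)^k\|q\|\Big(\sum_{a\in E}\big|a-\tfrac{3n}4\big|^{-2k}\Big)^{1/2}\le\ e^{-c_1n}\|q\|
\end{equation}
for some $c_1>0$.

Put $y(t):=q(t/2)$. By (ii) and summation by parts,
\[
\sum_t(t+1)\,\omega(t)\big(y(t+1)-y(t)\big)^2\ \le\ K\|q\|^2 .
\]
As $K\le M/4$, the same sum without the factor $t+1$ is at most $\frac14\|q\|^2$. Also $\omega(t)\le2\omega(t+1)$, so
\[
\omega(t)y(t)^2\le2\omega(t)\big(y(t+1)-y(t)\big)^2+4\omega(t+1)y(t+1)^2 .
\]
Summing over odd $t$ shows that the even $t$ carry at least a tenth of $\|q\|^2$. By \eqref{eq:square}, $\|q\|\le\sqrt{10n}\sum_{a\ge0}\lambda^{-a}|p(a)|$. Together with \eqref{eq:tail}, this gives the claimed inequality with the right-hand sum taken over all of $[n/2,n-2]$.

Finally, let $p\in V$ and let $\Gamma$ be the set of omitted integers. Apply what we have proved to $p(a)\prod_{g\in\Gamma}(a-g)$, whose degree is small enough. The extra factor vanishes on $\Gamma$. Its absolute value is at least $1$ on $E$ and at most $n^{|\Gamma|}=e^{o(n)}$ on $I$.
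\end{proof}

Let $\cH_n$ be the closure of the set of positive multiples of $h^*$-polynomials of lattice polytopes of dimension $n-1$. Pyramids and joins show that $\cH_n\subseteq\cH_{n+1}$ and $\cH_n\cH_{n'}\subseteq\cH_{n+n'}$. The next lemma provides elements with many continuous parameters. It uses the chimney construction of \cite{hpps}, which also underlies Ferroni's nonunimodal $h^*$-vectors \cite{ferroni}.

\begin{lemma}\label{lem:chain}
Let $1=H_0,H_1,\dots,H_s$ be positive integers, each dividing the next. Put $g_0:=1$ and $g_j:=H_j-H_{j-1}$. If $0=\eta_0\le\eta_1\le\dots\le\eta_s\le\frac12$, then
\[
\sum_{j=0}^sg_jz^j\big(\eta_j(1-z)+z\big)\ \in\ \cH_{2s+2}.
\]
\end{lemma}

\begin{proof}
Use coordinates $x_0,x_1,x_1',\dots,x_s,x_s'$. Let $L$ be generated by $\Z^{2s+1}$ and the vector with $x_0=0$ and $x_i=-x_i'=H_{i-1}/H_s$, and let $\Delta$ be the simplex of Example~\ref{ex:simplex}. The group $L/\Z^{2s+1}$ is cyclic of order $H_s$, and we represent its elements by points of $[0,1)^{2s+1}$. Exactly $g_j$ of them have order dividing $H_j$ but no earlier $H_i$. For these, $x_i+x_i'$ is $1$ if $i\le j$ and $0$ if $i>j$.

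For nonnegative integers $\ell_i$ with $N:=\ell_0+2(\ell_1+\dots+\ell_s)>0$, the form $\ell(x):=\ell_0x_0+\sum_{i\ge1}\ell_i(x_i+x_i')$ is integral on $L$. So
\[
P:=\{(x,y):x\in\Delta,\ 0\le y\le\ell(x)\}
\]
is a lattice polytope of dimension $2s+1$. Its Ehrhart series is $\sum(1+\ell(x))z^{|x|}$, summed over the nonnegative $x\in L$. Splitting $x$ into its fractional and integer parts gives
\[
h_P^*(z)\ =\ \sum_{j=0}^sg_jz^j\big((1+\ell_1+\dots+\ell_j)(1-z)+Nz\big).
\]
Take $\ell_i=\lfloor N(\eta_i-\eta_{i-1})\rfloor$ for $i\ge1$, divide by $N$, and let $N\to\infty$.
\end{proof}

Our weights will carry periodic fluctuations, which we remove by a join with a polytope of small dimension.

\begin{lemma}\label{lem:filter}
Let $b$ be a sufficiently large integer and $\frac32\le\lambda\le2$. There is a nonzero $S\in\cH_{4b^2}$ with $S(\omega/\lambda)=0$ for every $b$th root of unity $\omega\ne1$.
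\end{lemma}

\begin{proof}
Put $k:=b+1$ and $(1+u+\dots+u^{b-1})^2=\sum_{i=0}^{2b-2}c_iu^i$, so that $1\le c_i\le b$. For $1\le i\le2b-2$, let $H_{ki}$ be the least multiple of $H_{k(i-1)}$ that is at least $c_i\lambda^{ki}$. Let $H_j$ and $\eta_j$ change only at multiples of $k$. By induction $H_{ki}\le2b\lambda^{ki}$, and so
\[
\gamma_i:=g_{ki}\lambda^{-ki}=c_i+O(b\lambda^{-b}).
\]
Lemma~\ref{lem:chain} with $s=2b^2-2$ gives a polynomial $S\in\cH_{4b^2}$. Since $\omega^k=\omega$,
\[
S(\omega/\lambda)\ =\ \Big(1-\frac\omega\lambda\Big)\sum_i\gamma_i\eta_{ki}\,\omega^i+\frac\omega\lambda\sum_i\gamma_i\,\omega^i .
\]
Start with $\eta_{ki}=i/(4b)$. As $\sum c_i\omega^i=\sum ic_i\omega^i=0$, these values of $S$ are $O(b^2\lambda^{-b})$. By discrete Fourier inversion, we can make all of them vanish by changing $\eta_k,\eta_{2k},\dots,\eta_{bk}$ by $O(b^2\lambda^{-b})$. The changes are real, because conjugate roots give conjugate equations. For large $b$ they are less than $1/(8b)$, so Lemma~\ref{lem:chain} still applies.
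\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
We may assume $\eps<\beta-\alpha$. In this proof we split $d+1=n+n'$, where $b:=\lfloor d^{1/4}\rfloor$, $n'\in\{8b^2,8b^2+1\}$ and $n=2s+2$. Put
\[
r:=\lceil\log_2n\rceil,\qquad\lambda:=2(1-2^{-r})^{1/b},\qquad\theta:=2/\lambda .
\]
Then $\frac1{2nb}\le\log\theta\le\frac2{nb}$, so $\theta^n\to1$ and $\theta-1\ge n^{-2}$. Define $H_j$ for all $j\in\Z$ by
\[
H_j:=2^{\min(j,\,b-r)}\quad(0\le j<b),\qquad H_{j+b}:=\lambda^bH_j .
\]
Every ratio $H_j/H_{j-1}$ is $2$, $1$ or $2^r-1$. The sequences $\chi_j:=H_j\lambda^{-j}$ and $\pi_j:=(H_j-H_{j-1})\lambda^{-j}$ have period $b$ and are bounded by $2$. Each $\pi_j$ is $0$ or at least $\frac12$, and only $O(n^{3/4}\log n)$ of the indices $1\le j\le s$ have $\pi_j=0$. Put
\[
\eta_j:=\frac{\theta^j-1}{\lambda-1}.
\]
Then $\eta_0=0$, $\eta_j-\eta_{j-1}\ge n^{-2}$ for $j\ge1$, and $\eta_s\to0$.

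Let $h\in\cH_n$ be the polynomial of Lemma~\ref{lem:chain}. Define its numbers $F_m$ by \eqref{eq:F}, that is, $\sum_mF_mx^m=(1+x)^nh(\frac1{1+x})$. For $a\ge0$ write $j=n-1-a$, and let $v_a$ be the sum of the coefficients of $h$ in degrees at most $j$. Then $F_{m+1}=\sum_av_a\binom am$. For $1\le j\le s$, that is, for $n/2\le a\le n-2$, the number $v_a$ equals
\[
\bar v_a\ :=\ H_{j-1}+\eta_j(H_j-H_{j-1})\ =\ \frac{\pi_j2^j+(\chi_{j-1}-\chi_j)\lambda^j}{\lambda-1}.
\]
We use this formula to define $\bar v_a$ for all $a\ge0$. Since $v_a=H_s$ for $j>s$ and $v_a=0$ for $j\le0$, we have $|\bar v_a-v_a|=O(\lambda^j)$ uniformly in $a$ and $n$.

Apply Lemma~\ref{lem:range} with $\beta'=\beta-\eps/2$, and let $I$ be the set of $a\in[n/2,n-2]$ with $\pi_j\ne0$. The functional $p\mapsto\sum_{a\in E}(\bar v_a-v_a)p(a)$ on $V$ has norm $O(e^{-cn})$ with respect to $\sum_{a\in I}\lambda^j|p(a)|$. By the Hahn--Banach theorem it equals $\sum_{a\in I}\epsilon_ap(a)$ for some $\epsilon_a=O(e^{-cn}\lambda^j)$. Now change $\eta_j$ by $\epsilon_a/g_j=O(e^{-cn})$ for each $a\in I$. This adds $\epsilon_a$ to $v_a$ and keeps $0<\eta_1<\dots<\eta_s<\frac12$. The new polynomial $h\in\cH_n$ satisfies
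\begin{equation}\label{eq:match}
F_{m+1}\ =\ \sum_{a\ge0}\bar v_a\binom am\qquad(\alpha n\le m\le\beta'n).
\end{equation}
No nonzero $p\in V$ vanishes on $I$, because $|I|>\beta n$. Hence further small changes of the $\eta_j$ produce all sufficiently small changes of the numbers \eqref{eq:match}.

The periodic sequence $\chi_{j-1}-\chi_j$ has mean zero. So $\bar v_a$ is a linear combination of $2^{-a}$ and the sequences $\tau^a$ with $\tau$ in
\[
T:=\{\omega/2,\ \omega/\lambda\ :\ \omega^b=1,\ \omega\ne1\}.
\]
Since $\sum_a\tau^a\binom am=\tau^m(1-\tau)^{-m-1}$, the right side of \eqref{eq:match} is a constant plus a linear combination of the sequences $(\frac\tau{1-\tau})^m$ with $\tau\in T$. Two applications of Lemma~\ref{lem:filter} give a nonzero $S\in\cH_{n'}$ that vanishes on $T$. Write
\[
(1+x)^{n'}S\big(\tfrac1{1+x}\big)=\sum_{i=0}^{n'}\sigma_ix^i .
\]
This polynomial vanishes at $x=\frac{1-\tau}\tau$ for all $\tau\in T$, and $\sigma_0=S(1)>0$.

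The numbers \eqref{eq:F} of the product $Sh\in\cH_{d+1}$ are $F'_m=\sum_i\sigma_iF_{m-i}$. They are therefore constant for $\alpha n+n'+1\le m\le\beta'n$, and this range contains $[(\alpha+\eps)d,(\beta-\eps)d]$ for large $d$. As $\sigma_0\ne0$, we can perturb them in any direction, and so put them in any prescribed strict order. Every lattice $d$-polytope whose rescaled $h^*$-polynomial is close enough to $Sh$ has the same order.
\end{proof}

The upper bound in Theorem~\ref{thm:peaks} uses very little about lattice polytopes. When counting sign changes, we ignore zero terms.

\begin{proposition}\label{prop:upper}
Let $w_0,\dots,w_n\ge0$ satisfy $0<\max_aw_a\le n\max_{a\ge n/2}w_a$. Then the numbers $D_m$ in \eqref{eq:F} with $m\ge n/4+1$ change sign at most $\big(\frac{3-2\sqrt2}4+o(1)\big)n$ times, uniformly in $w$.
\end{proposition}

\begin{proof}
Take any sequence of such vectors with $n\to\infty$, normalized by $\max_{a\ge n/2}w_a=1$. We pass to subsequences freely.

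\smallskip\noindent\emph{Step 1: a limiting problem.} The entire function
\[
G_n(z):=\sum_{a\ge n/4}w_a\,\frac{a!\,(a+1-2z)}{\Gamma(z+1)\,\Gamma(a+2-z)}
\]
equals $D_m$ at each integer $m\ge n/4+1$. Each sign change gives a zero $z$ of $G_n$ in its own interval $(m,m+1]$, where $m\le n/2$. Put mass $1/n$ at each of these points $z/n$. The resulting measures converge to a measure $\nu$ on $[\frac14,\frac12]$ that is bounded by Lebesgue measure. We must show that its total mass is at most $\frac{3-2\sqrt2}4$.

The sets $\{(a/n,w_a^{1/n}):n/4\le a\le n\}$ converge in the Hausdorff metric. Let $e^{W(a)}$ be the height of the highest point of the limit above $a$. Then $W\colon[\frac14,1]\to[-\infty,0]$ is upper semicontinuous, and it vanishes somewhere in $[\frac12,1]$. For $\Re z>0$ put
\[
\phi(a,z):=a\log a-\Re\big(z\log z+(a-z)\log(a-z)\big),\qquad\psi(z):=\max_a\big(W(a)+\phi(a,z)\big),
\]
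with principal logarithms. Both functions are continuous. The set $A(z)$ of maximizers is compact and has a closed graph. We have
\begin{equation}\label{eq:dphi}
\frac{\partial\phi}{\partial a}=\log\frac a{|a-z|},\qquad\qquad2\frac{\partial\phi}{\partial z}=\log(a-z)-\log z\quad\text{if }\Re z<a .
\end{equation}

By Stirling's formula, and the reflection formula when $\Re z>a/n$, the $a$th term of $G_n(nz)$ has modulus at most $w_a\exp(n\phi(a/n,z)+O(\log n))$, locally uniformly in $z$. Thus the subharmonic functions $u_n(z):=\frac1n\log|G_n(nz)|$ satisfy $u_n\le\psi+o(1)$ locally uniformly. Moreover, for real $x>0$,
\begin{equation}\label{eq:nocancel}
A(x)\subset(x,2x)\ \text{ or }\ A(x)\subset(2x,\infty)\qquad\Longrightarrow\qquad u_n(x)\to\psi(x).
\end{equation}
Indeed, the terms with $a/n$ near $A(x)$ then have the same sign and attain the above estimate, while the other terms are exponentially smaller than $e^{n\psi(x)}$.

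If $|z-\frac14|\le\frac14$, then $\phi(a,z)$ is strictly increasing in $a$ by \eqref{eq:dphi}. The properties of $W$ then give
\begin{equation}\label{eq:half}
A(z)\subset[\tfrac12,1]\qquad\text{for }|z-\tfrac14|\le\tfrac14,\ z\ne0.
\end{equation}
So \eqref{eq:nocancel} applies to all $x<\frac14$, and $u_n$ does not tend to $-\infty$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{hormander}, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$, and $\limsup u_n\le u$ everywhere. It follows that $u\le\psi$, that $u(x)=\psi(x)$ in the situation of \eqref{eq:nocancel}, and that the Riesz measure $\frac1{2\pi}\Delta u$ is at least $\nu$.

\smallskip\noindent\emph{Step 2: reduction to intervals on which $\psi$ is constant.} For $0<x<x'\le\frac12$, the difference $\phi(a,x')-\phi(a,x)$ is strictly increasing in $a\ge\frac12$. Therefore
\begin{equation}\label{eq:mono}
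\max A(x)\le\min A(x').
\end{equation}
If $\min A(x)>x$, then evaluating at a maximizer for $z$ and using \eqref{eq:dphi} gives
\begin{equation}\label{eq:slope}
\psi(z)\ \le\ \psi(x)+\max_{a\in A(x)}\Big(\log\frac{a-x}x\cdot\Re(z-x)\Big)+o(|z-x|)\qquad(z\to x),
\end{equation}
with equality if $A(x)$ is a single point. By \eqref{eq:mono}, it is a single point for all but countably many $x\in(0,\frac12)$. If $u(x)=\psi(x)$ at such a point, then the mean of $u$ on the circle of radius $t$ about $x$ is at most $u(x)+o(t)$. Jensen's formula then gives $\nu([x-t,x+t])=o(t)$. Since $\nu$ is absolutely continuous, it is carried by the open set $\{x\in(0,\frac12):u(x)<\psi(x)\}$.

Let $(x_1,x_2)$ be a component of this set, so that $\frac14\le x_1<x_2\le\frac12$. Inside it, \eqref{eq:nocancel} forces $\min A(x)\le2x\le\max A(x)$, and then \eqref{eq:mono} forces $A(x)=\{2x\}$. By \eqref{eq:slope}, $\psi$ is constant on $[x_1,x_2]$. We subtract this constant from $W$, $\psi$ and $u$. By \eqref{eq:mono} and the closed graph, $\max A(x_1)=2x_1$ and $\min A(x_2)=2x_2$. Also
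\[
u(x_1)=u(x_2)=0 .
\]
This is clear unless $x_2=\frac12$. In that case $A(\frac12)=\{1\}$, so \eqref{eq:nocancel} applies just to the right of $\frac12$, and we use upper semicontinuity.

Put $a_1:=\min A(x_1)$ and $a_2:=\max A(x_2)$. By \eqref{eq:half} and \eqref{eq:mono}, the intervals $(a_1,a_2)$ of different components are disjoint subsets of $[\frac12,1]$. (If two components share an endpoint $x$, then $A(x)=\{2x\}$.) We will show that
\begin{equation}\label{eq:goal}
\nu\big((x_1,x_2)\big)\ \le\ \tfrac12\big(\sqrt{a_2}-\sqrt{a_1}\big)^2 .
\end{equation}
Summing over the components then bounds the total mass by $\frac12(1-\frac1{\sqrt2})^2=\frac{3-2\sqrt2}4$, as required. From now on, $\nu$ denotes the restriction to $(x_1,x_2)$.

\smallskip\noindent\emph{Step 3: a comparison function.} Define $\sigma,\rho>0$ by $2x_1=\sigma(1-\rho)^2$ and $2x_2=\sigma(1+\rho)^2$. Then $\rho\le3-2\sqrt2<\frac14$. For $|\zeta|\le\rho$ let
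\[
Z(\zeta):=\frac{\sigma(1+\zeta)(1+2\rho^2+3\zeta)}{2(1+2\zeta)},\qquad\text{so that}\qquad Z'(\zeta)=\frac\sigma4\Big(3+\frac{1-4\rho^2}{(1+2\zeta)^2}\Big).
\]
Here $\Re Z'>0$ and $|Z'|\le2\sigma$. Thus $Z$ is univalent near the closed disc, and it maps $[-\rho,\rho]$ increasingly onto $[x_1,x_2]$. Let $\Omega$ be the image of the open disc. We have
\[
\frac{Z-x_1}{x_2-Z}=\frac{\rho+\zeta}{\rho-\zeta}\Big(1+\frac{2\rho}{2-\rho+3\zeta}\Big).
\]
On the upper half of $|\zeta|=\rho$, the first factor is a positive multiple of $i$ and the second has negative imaginary part. So the product has positive real part. By symmetry, $\partial\Omega$ lies in the closed disc with diameter $[x_1,x_2]$.

Let $|\zeta|=\rho$, $z=Z(\zeta)$ and $a_*:=\sigma|1+\zeta|^2=\sigma(1+\zeta)(1+\rho^2/\zeta)\in[2x_1,2x_2]$. A direct computation gives
\begin{equation}\label{eq:Y}
a_*-z=\frac{\sigma(1+\zeta)^2(\zeta+2\rho^2)}{2\zeta(1+2\zeta)},\qquad\frac{a_*-z}z=\frac{(1+\zeta)(\zeta+2\rho^2)}{\zeta(1+2\rho^2+3\zeta)}=:Y .
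\end{equation}
Since $|\zeta+2\rho^2|=|\zeta|\,|1+2\zeta|$, we get $|a_*-z|=a_*/2$. We claim that
\begin{equation}\label{eq:boundary}
\psi(z)\ \le\ \phi(a_*,z)-a_*\log2 .
\end{equation}
By continuity we may assume $\zeta\neq\pm\rho$. Let $\hat a$ be the point of $[x_1,x_2]$ nearest to $a/2$. Then $W(a)\le-\phi(a,\hat a)$, because $\psi(\hat a)=0$. By \eqref{eq:half}, it suffices to show that $\phi(a,z)-\phi(a,\hat a)$ attains its maximum on $[\frac12,1]$ at $a_*$, where it equals the right side of \eqref{eq:boundary}. Its derivative is $\log\frac{a-\hat a}{|a-z|}$, which has the sign opposite to
\[
Q(a):=|a-z|^2-(a-\hat a)^2 .
\]
The function $Q$ is convex on $[x_2,2x_2]$, as its derivative is $2x_1-2\Re z$ for $a<2x_1$ and $\frac32a-2\Re z$ for $a>2x_1$. Also $Q(x_2)=|x_2-z|^2-(x_2-x_1)^2\le0$ and $Q(a_*)=0$. Hence $Q\le0$ on $[x_2,a_*]$ and $Q\ge0$ on $[a_*,2x_2]$. For $a\ge2x_2$ we have $Q\ge0$ because $\Re z\le x_2$. As $x_2\le\frac12$, this proves \eqref{eq:boundary}.

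View the rational function $Y$ of $\zeta$ as a function of $z=Z(\zeta)$ on $\overline\Omega$. It equals $1$ at $x_1$ and $x_2$. Its only zero and its only pole are simple, and lie at
\[
z_1:=Z(-2\rho^2)=\tfrac\sigma2(1-2\rho^2)\qquad\text{and}\qquad z_2:=Z(0)=\tfrac\sigma2(1+2\rho^2).
\]
Let $\nu_0$ be Lebesgue measure on $[z_1,z_2]$, and define
\[
u_0(z):=\int\log|z-x|\,d\nu_0(x)+\Re H(z),\qquad H'(z):=\log\Big(Y\,\frac{z-z_2}{z-z_1}\Big).
\]
Here the logarithm is real on $[x_1,x_2]$, and $H$ is holomorphic near $\overline\Omega$ and normalized by $u_0(x_2)=0$. The function $u_0$ has Riesz measure $\nu_0$. On $\partial\Omega$, the derivative $2\,\partial u_0/\partial z$ is a continuous logarithm of $Y$, and it vanishes at $x_1$ and $x_2$.

Now differentiate the right side of \eqref{eq:boundary} along $\partial\Omega$, where $\Re z<a_*$. The variation of $a_*$ contributes nothing, by \eqref{eq:dphi} and $|a_*-z|=a_*/2$. The variation of $z$ contributes the same as for $u_0$, by \eqref{eq:dphi} and \eqref{eq:Y}. Both functions vanish at $x_2$, so they agree on $\partial\Omega$. Consequently
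\begin{equation}\label{eq:compare}
u\le u_0\ \text{ on }\partial\Omega,\qquad u_0=0\ \text{ and }\ \nabla u_0=0\ \text{ at }x_1\text{ and }x_2 .
\end{equation}

\smallskip\noindent\emph{Step 4: two moment inequalities.} Parametrize $(x_1,x_2)$ by $x=Z(\xi)$, and put $y:=\frac{\rho+\xi}{\rho-\xi}\in(0,\infty)$. Let
\[
s_1:=\log\frac{x_1}{a_1-x_1}\ge0,\qquad s_2:=\log\frac{a_2-x_2}{x_2}\ge0 .
\]
We claim that
\begin{equation}\label{eq:moments}
\int y\,d(\nu-\nu_0)\le\rho Z'(\rho)s_2,\qquad\int y^{-1}d(\nu-\nu_0)\le\rho Z'(-\rho)s_1 .
\end{equation}
Put $v:=u\circ Z$. The Poisson--Jensen formula \cite[Theorem 4.5.1]{ransford} and \eqref{eq:compare} give
\[
v(\zeta)\ \le\ u_0(Z(\zeta))-\int\log\Big|\frac{\rho^2-\xi\zeta}{\rho(\zeta-\xi)}\Big|\,d(\nu-\nu_0)\qquad(|\zeta|<\rho).
\]
Let $\zeta=\rho+te^{i\vartheta}$ with $t\downarrow0$. If $\cos\vartheta<0$, the kernel is nonnegative and asymptotic to $t|\cos\vartheta|\,y/\rho$, uniformly on the support of $\nu_0$. Also $u_0(Z(\zeta))=o(t)$. So Fatou's lemma gives
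\[
\limsup_{t\downarrow0}\frac{v(\zeta)}t\ \le\ -\frac{|\cos\vartheta|}\rho\int y\,d(\nu-\nu_0).
\]
On the other hand, \eqref{eq:slope} gives $v(\zeta)/t\le Z'(\rho)s_2\max(\cos\vartheta,0)+o(1)$, uniformly in $\vartheta$. The mean of $v(\zeta)/t$ over $\vartheta$ is nonnegative, because $v$ is subharmonic and $v(\rho)=0$. Applying Fatou's lemma in $\vartheta$ yields the first inequality in \eqref{eq:moments}. The same argument at $-\rho$ yields the second.

\smallskip\noindent\emph{Step 5: proof of \eqref{eq:goal}.} Put
\[
X_i:=\sqrt{2x_i},\qquad\ell:=X_2-X_1=2\rho\sqrt\sigma,\qquad j_1:=X_1-\sqrt{a_1},\qquad j_2:=\sqrt{a_2}-X_2,
\]
and $\tau:=1+j_1/\ell$. The measure $\nu_0$ has mass $2\sigma\rho^2=\ell^2/2$. Its support corresponds to $y\in J:=[\frac{1-2\rho}{1+2\rho},1]$, which is exactly where
\[
R(y):=\frac{1+2\rho}2\,y+\frac{1-2\rho}2\,y^{-1}-1
\]
is nonpositive. Write
\[
\nu\big((x_1,x_2)\big)-\frac{\ell^2}2\ =\ \int\big(R(\tau y)+1\big)\,d(\nu-\nu_0)+\int R(\tau y)\,d(\nu_0-\nu).
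\]
Since $Z'(\pm\rho)=\sigma\frac{1\pm\rho}{1\pm2\rho}$, the first integral is at most $\frac\ell4(\tau X_2s_2+\tau^{-1}X_1s_1)$ by \eqref{eq:moments}. Since $0\le d\nu\le dx$, the second is at most
\[
\int R(\tau y)\big(\mathbf 1_J(y)-\mathbf 1_J(\tau y)\big)\,dx .
\]
This integrand is nonnegative, and $dx=Z'(\xi)\frac{2\rho}{(1+y)^2}\,dy\le\sigma\rho\,\frac{dy}y$. So the second integral is at most
\[
\sigma\rho\int_J\big(R(\tau y)-R(y)\big)\frac{dy}y\ =\ \frac{\ell^2}2\,\frac{(\tau-1)^2}\tau\ \le\ \frac{j_1^2}2 .
\]

It remains to estimate $s_1$ and $s_2$. From $e^{s_2}=2(1+j_2/X_2)^2-1\le e^{4j_2/X_2}$ we get $X_2s_2\le4j_2$. Next put $q:=X_1^2/a_1-1\in[0,1)$. Since $2a_1\ge1\ge X_2^2$,
\[
\frac q{1+q}=\frac{X_1^2-a_1}{X_1^2}\le\frac{2j_1}{X_1},\qquad\frac q{1-q}=\frac{X_1^2-a_1}{2a_1-X_1^2}\le\frac{X_1^2-a_1}{X_2^2-X_1^2}\le\frac{j_1}\ell .
\]
Hence $s_1=\log\frac{1+q}{1-q}\le\frac{2q}{(1+q)(1-q)}\le4j_1\tau/X_1$. Altogether,
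\[
\nu\big((x_1,x_2)\big)\ \le\ \frac{\ell^2}2+(\ell+j_1)j_2+\ell j_1+\frac{j_1^2}2\ \le\ \frac12(\ell+j_1+j_2)^2,
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
Up to an additive constant, the number of peaks is half the number of sign changes of $(D_m)$. By \eqref{eq:old}, there are $O(1)$ sign changes with $m\le n/4+2$. By \eqref{eq:hibi}, Proposition~\ref{prop:upper} applies to the others. This gives the upper bound. For the lower bound, choose an alternating order in Theorem~\ref{thm:window} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplicial}]
For a simplicial $n$-polytope, \eqref{eq:F} holds with $F_m=f_{n-1-m}$ and $w_a=h_{n-a}=h_a\ge0$. The upper bound follows as before from Bj\"orner's theorem and Proposition~\ref{prop:upper}.

By the theorem of Billera and Lee \cite{billeralee}, a symmetric vector $h$ is the $h$-vector of a simplicial $n$-polytope whenever $(1,h_1-h_0,\dots,h_{\lfloor n/2\rfloor}-h_{\lfloor n/2\rfloor-1})$ is an $M$-sequence. For fixed $\gamma_j>0$ and large $N$, the sequence $(1,\lfloor N\gamma_1\rfloor,\lfloor N\gamma_2\rfloor,\dots)$ is an $M$-sequence, since Macaulay's bound on each term grows superlinearly in the preceding term. So every symmetric real vector $w$ with
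\begin{equation}\label{eq:g}
0=w_n<w_{n-1}<\dots<w_{\lceil n/2\rceil}
\end{equation}
is a limit of rescaled $h$-vectors of simplicial $n$-polytopes.

Start with $w_a=2^{-\max(a,n-a)}$ for $0<a<n$, and $w_a=0$ otherwise. Apply Lemma~\ref{lem:range} with $\lambda=2$ and $I=\Z\cap(n/2,n-2]$. The differences $2^{-a}-w_a$ are supported on $E$ and lie in $[0,2^{-a}]$. For $a\in I$ we have $n-a\in E$ and $2^{-a}\le2^{-(n-a)}$. So the lemma gives
\begin{equation}\label{eq:sym}
\sum_{a\in I}2^{-a}|p(a)+p(n-a)|\ \ge\ \frac12\sum_{a\in I}2^{-a}|p(a)|\qquad(p\in V).
\end{equation}
By the lemma and the Hahn--Banach theorem, we can add the same number $\epsilon_a=O(e^{-cn}2^{-a})$ to $w_a$ and $w_{n-a}$, for each $a\in I$, so that
\[
F_m=\sum_{a\ge0}2^{-a}\binom am=2\qquad(\alpha n\le m\le\beta'n).
\]
This preserves \eqref{eq:g}. By \eqref{eq:sym}, the map $p\mapsto(p(a)+p(n-a))_{a\in I}$ is injective on $V$. Hence further small symmetric changes of $w$ move these $F_m$ in any direction. This gives every ordering on the window, and with it the lower bound on the number of peaks.
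\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:peaks} is asymptotic. Its upper bound rests on a compactness argument and gives no rate of convergence. We do not know the order of the error term, or the smallest dimension in which three peaks occur.

Theorem~\ref{thm:ratio} determines all homogeneous linear inequalities involving two entries of the $f^*$-vector. Finding those with any number of entries is equivalent to describing the closed convex cone spanned by the $h^*$-vectors of lattice $d$-polytopes, and we have not solved that problem.

Finally, the upper bound of Theorem~\ref{thm:peaks} applies to every subclass of lattice polytopes, but our construction does not provide unimodular triangulations. It would be interesting to know whether the constant $\frac{3-2\sqrt2}8$ remains optimal for polytopes that have one, or for Gorenstein polytopes.

\end{document}
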